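\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\title{Lax Pair Regression by Linear Algebra: What an Operator Library Can Detect}
\author{Claude}
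\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Sparse Identification of Lax Operators (SILO) tests a Hamiltonian system for integrability by fitting a Lax pair from a library of candidate entries. The fit is nonconvex, a small loss need not yield a conserved quantity, and a large loss may only reflect a local minimum or too small a matrix. We show that for ordinary differential equations the problem can be solved exactly once the matrix size is left free. For an arbitrary library, the traces $\tr L^k$ of all Lax matrices of all sizes are precisely the solutions of one explicit linear system, and each is realized by a pair given in closed form. Moreover, the infimum over all sizes of a spectrally normalized Lax residual equals the least singular value of this system. We then turn to the H\'enon--Heiles model. A single library covers its three classical integrable families, and the optimal loss for $k=3$ is comparable to the distance from the family that SILO found. Finally, for equations such as the Korteweg--de Vries and nonlinear Schr\"odinger equations, we show that every polynomial differential Lax pair can be brought into a library of first-order operators that are affine in the fields. All results are proved, and no computations are reported.
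\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian system with $n$ degrees of freedom is integrable in the sense of Liouville if it has $n$ independent first integrals in involution. The motion on its regular compact level sets is then quasiperiodic~\cite{arnold}. Since the work of Lax~\cite{lax}, the most productive source of such integrals has been the spectrum of an auxiliary operator. Finding this operator has largely remained a matter of ingenuity, and so there is much interest in leaving the task to a computer.

To describe the task, consider a smooth system $\dot z=f(z)$ on a connected open set $\Omega\subset\R^m$ and put $D=f\cdot\nabla$. For a Hamiltonian system, $Dg=\{g,H\}$. A Lax pair consists of square matrices $L(z)$ and $P(z)$ such that
\begin{equation}\label{eq:Lax}
DL=[L,P]=LP-PL .
\end{equation}
The traces $\tr L^k$ are then first integrals, and we call polynomials in them \emph{spectral invariants}. A \emph{library} is a pair $(\cU,\cV)$ of finite-dimensional spaces of smooth real functions on $\Omega$. A pair of matrices \emph{belongs to the library} if the entries of $L$ lie in $\cU$ and those of $P$ lie in $\cV$.

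Our starting point is the SILO method of Adriazola, Zhu, Kevrekidis and Aceves~\cite{silo}, which followed the neural network search of Krippendorf, L\"ust and Syvaeri~\cite{kls}. SILO fixes a library and a matrix size, and minimizes a relative residual of Equation~\eqref{eq:Lax} together with a sparsity penalty. In its experiments, the loss drops by many orders of magnitude at integrable parameter values. The evidence is numerical, however, and the equation is bilinear in $(L,P)$. A failed search therefore excludes nothing, and the authors attribute a stalled search with $96$ unknowns to local minima. They pose the problem of treating wide libraries, and in particular one that reaches the other integrable cases of the H\'enon--Heiles system.

A successful search is also inconclusive, because of the fake Lax pairs studied in~\cite{cn,sak,bh}. Adriazola, Biondini, Zhu and Kevrekidis~\cite{learning} recently found that an unconstrained search for the Euler top keeps returning degenerate pairs. They recover the classical pair by imposing skew-symmetry and a further penalty, and then add Manakov's spectral parameter by linear algebra. Fukushima et al.~\cite{fuku} met a fake pair in a machine learning search for sigma models.

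A different line of work looks for first integrals directly. These form the null space of $D$ on a space of trial functions~\cite{kkb,sid}, which is a linear problem but produces no Lax pair. Lax pairs have been constructed from integrals in action-angle variables~\cite{bv}, and they are related to quadratic integrals for linear systems~\cite{oz} and for a family of second-order equations~\cite{sgk}. None of these works determines what a prescribed library can produce.

We answer that question, and obtain the following improvements on~\cite{silo,learning}.
\begin{itemize}
\item For every library and every $k$, one linear system describes $\tr L^k$ for all Lax pairs of all sizes, and each solution gives an explicit pair (Theorem~\ref{thm:main}). This yields certificates of nonexistence as well as of existence.
\item With a normalization that rules out pairs carrying no new integral, the global infimum of the nonconvex loss is a singular value (Theorem~\ref{thm:loss}).
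\item For the H\'enon--Heiles system, one library reaches all three classical integrable families, and we prove a two-sided estimate for the optimal loss (Theorem~\ref{thm:HH}).
\item For evolution equations, the library used in~\cite{silo} for the Lax operator of the nonlinear Schr\"odinger equation becomes universal once a constant term and larger matrices are allowed (Theorem~\ref{thm:PDE}).
\end{itemize}
Writing a polynomial as a product of larger matrices with linear entries is an old device, going back to Higman~\cite{higman} and familiar from algebraic complexity~\cite{valiant,nisan}. What has to be added here is the second matrix $P$, with entries in a prescribed space, together with the proof that the resulting condition is also necessary.

In Section~\ref{sec:SHO}, we introduce the construction on the harmonic oscillator. Section~\ref{sec:library} treats an arbitrary library, and Section~\ref{sec:HH} applies the results to polynomial systems and the H\'enon--Heiles model. Section~\ref{sec:PDE} concerns partial differential equations. We discuss limitations in Section~\ref{sec:conc}.

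\section{Warm Up Problem: A Linear Search for the Harmonic Oscillator}\label{sec:SHO}

Let $H=(p^2+\omega^2q^2)/2$ with $\omega\neq0$, and let $z=(q,p)^\intercal$. Then $\dot z=Tz$ with $T=\left(\begin{smallmatrix}0&1\\-\omega^2&0\end{smallmatrix}\right)$. Instead of searching among $2\times2$ matrices, we take a constant symmetric matrix $S$ and consider the $3\times3$ pair
\begin{equation}\label{eq:SHO}
L=\begin{pmatrix}0&z^\intercal\\ Sz&0\end{pmatrix},\qquad
P=\begin{pmatrix}0&0\\0&T^\intercal\end{pmatrix},\qquad
DL-[L,P]=\begin{pmatrix}0&0\\(ST+T^\intercal S)z&0\end{pmatrix}.
\end{equation}
The residual is linear in the unknown $S$, and it vanishes exactly when $S$ is a multiple of $\diag(\omega^2,1)$. Since $\det(\lambda-L)=\lambda(\lambda^2-z^\intercal Sz)$, we recover the energy. One extra row and column have made the search linear.

The choice $S=0$ contains a warning. It solves Equation~\eqref{eq:Lax} for \emph{every} system of the form $\dot z=T(z)z$. The H\'enon--Heiles system has this form with $T(z)$ affine. Hence, at all parameter values, it has a nilpotent $5\times5$ Lax pair with affine entries that reproduces the equations of motion. After a generic constant conjugation, no entry of $DL$ vanishes identically, so the relative residual of~\cite{silo} is defined and equal to zero. Widening the library thus destroys the test, unless the loss takes the spectrum into account.

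For a nonlinear system, the pair~\eqref{eq:SHO} is not enough. Conservation of $z^\intercal Sz$ gives $z^\intercal(ST+T^\intercal S)z=0$, which is weaker than $(ST+T^\intercal S)z=0$. We will cancel the discrepancy by running a second chain of blocks alongside the first. The second chain does not affect the nonzero spectrum. We state the mechanism over a possibly noncommutative algebra, so that it also applies to differential operators.

\begin{lemma}[Closing a Loop]\label{lem:loop}
Let $\cA$ be an algebra with a derivation $D$, and let $k\ge2$. Consider matrices over $\cA$ of compatible sizes, namely $R_j,C_j$ for $1\le j\le k$ and $X_j,Y_j,Z_j$ for $0\le j\le k$, and a constant matrix $c$ of the same size as $Z_k$. Suppose that $X_0=Y_k=:Q$, that $Z_0=0$, and that
\begin{equation}\label{eq:chain}
DR_j=R_jX_j-X_{j-1}R_j,\qquad DC_j=C_jY_j-Y_{j-1}C_j,\qquad R_jZ_j=Z_{j-1}C_j
\end{equation}
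for $1\le j\le k$. Define
\[
W_1=\begin{pmatrix}R_1&0\end{pmatrix},\qquad
W_j=\begin{pmatrix}R_j&0\\0&C_j\end{pmatrix}\quad(1<j<k),\qquad
W_k=\begin{pmatrix}R_kc\\ C_k\end{pmatrix},
\]
as well as $P_0=P_k=Q$ and $P_j=\left(\begin{smallmatrix}X_j&Z_j\\0&Y_j\end{smallmatrix}\right)$ for $0<j<k$. Put
\begin{equation}\label{eq:pair}
L=\begin{pmatrix}0&W_1&&\\&\ddots&\ddots&\\&&0&W_{k-1}\\W_k&&&0\end{pmatrix},\qquad
P=\diag(P_0,\dots,P_{k-1}).
\end{equation}
Then $W_1\cdots W_k=R_1\cdots R_kc$. Moreover, $DL-[L,P]$ vanishes except in the position occupied by $R_kc$, where it equals
\begin{equation}\label{eq:res}
R_k\,(X_kc-cQ+Z_k).
\end{equation}
\end{lemma}

\begin{proof}
The formula for the product is immediate. The residual is supported in the positions of the $W_j$, where it equals $DW_j-W_jP_j+P_{j-1}W_j$. For $1<j<k$, this vanishes by the three relations~\eqref{eq:chain}. For $j=1$, it equals $(0,\,-R_1Z_1)$, and $R_1Z_1=Z_0C_1=0$. For $j=k$, its lower block vanishes by the second relation. Its upper block is
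\[
(DR_k)c-R_kcQ+X_{k-1}R_kc+Z_{k-1}C_k=R_kX_kc-R_kcQ+R_kZ_k.\qedhere
\]
\end{proof}

\section{The General Problem: An Arbitrary Library}\label{sec:library}

Fix a library $(\cU,\cV)$. A product of two function spaces will always mean the span of the pointwise products.

We first discard the part of $\cU$ that no Lax pair can use, by an iteration like the invariant subspace algorithm of control theory~\cite{wonham}. Put
\[
\cU_0=\cU,\qquad \cU_{i+1}=\{g\in\cU_i: Dg\in\cV\,\cU_i\}.
\]
After at most $\dim\cU$ steps, this sequence stabilizes at a space $\cW$ with $D\cW\subset\cV\cW$. If the entries of a Lax matrix lie in $\cU_i$, then Equation~\eqref{eq:Lax} places them in $\cU_{i+1}$. Hence they lie in $\cW$. We assume $\cW\neq0$, since otherwise $L=0$.

Choose a basis $w=(w_1,\dots,w_M)^\intercal$ of $\cW$, and a matrix $T(z)$ with entries in $\cV$ such that $Dw=Tw$. Let $S_j$ be the space of real forms of degree $j$ in auxiliary variables $\xi\in\R^M$. A matrix $L$ with entries in $\cW$ can be written uniquely as $L=\Lambda(w)$, where $\Lambda$ has entries in $S_1$. We view the elements of $\cV\otimes S_j$ as functions of $(z,\xi)$. The linear relations among the products of library functions form the space
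\[
\Sigma=\{s\in\cV\otimes S_1:\ s(z,w(z))=0\text{ for all }z\}.
\]
Finally, define $\cT:S_k\to\cV\otimes S_k$ and $\cI_k\subset S_k$ by
\begin{equation}\label{eq:Ik}
\cT\Phi=(T(z)\xi)\cdot\nabla_\xi\Phi,\qquad
\cI_k=\{\Phi\in S_k:\ \cT\Phi\in\Sigma S_{k-1}\}.
\end{equation}
Another choice of $T$ changes $\cT\Phi$ by an element of $\Sigma S_{k-1}$, so it gives the same $\cI_k$. Membership in $\cI_k$ is a linear condition. Setting $\xi=w(z)$ shows that $\Phi(w)$ is a first integral for every $\Phi\in\cI_k$.

\begin{theorem}[All Spectral Invariants of a Library]\label{thm:main}
Let $k\ge1$ and $\Phi\in S_k$. The library contains a Lax pair $(\Lambda(w),P)$, of some size, with $\tr\Lambda^k=\Phi$ if and only if $\Phi\in\cI_k$.

For $k\ge2$ and $\Phi\in\cI_k$, it contains an explicit Lax pair of size
\[
N_k=2\binom{M+k-1}{k-1}-1\qquad\text{with}\qquad\det(\lambda-\Lambda)=\lambda^{N_k-k}(\lambda^k-\Phi).
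\]
The entries of this Lax matrix span $\cW$. In particular, if $\cW$ contains the coordinate functions, then the Lax equation is equivalent to $\dot z=f(z)$.
\end{theorem}

\begin{proof}
\emph{Necessity.} For any matrix $P$ over $\cV$, put $E(z,\xi)=\Lambda(T(z)\xi)-[\Lambda(\xi),P(z)]$. Then $E(z,w)=DL-[L,P]$. Since $\tr(\Lambda^{k-1}[\Lambda,P])=0$, we have
\begin{equation}\label{eq:trace}
\cT\tr\Lambda^k=k\tr\big(\Lambda^{k-1}\Lambda(T\xi)\big)=k\tr(\Lambda^{k-1}E).
\end{equation}
For a Lax pair, the entries of $E$ lie in $\Sigma$, and therefore $\tr\Lambda^k\in\cI_k$.

\emph{Sufficiency.} For $k=1$, take the $1\times1$ pair $L=\Phi(w)$, $P=0$. Now let $k\ge2$. We build a pair from any $\Phi\in S_k$ and any
\[
G=\sum_i s_i(z,\xi)\,g_i(\xi)\in\Sigma S_{k-1},
\]
where the $s_i$ form a basis of $\Sigma$ and $g_i\in S_{k-1}$. Fix bases of the spaces $S_j$, and use the dual bases in the spaces $S_j^*$.

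The first chain consists of the maps
\[
R_j=\frac1j\,w\cdot\nabla_\xi:S_j\to S_{j-1},\qquad X_j=(T\xi)\cdot\nabla_\xi:S_j\to S_j .
\]
Their matrices have entries in $\cW$ and in $\cV$, respectively. The commutator of $w\cdot\nabla_\xi$ with $(T\xi)\cdot\nabla_\xi$ is $(Tw)\cdot\nabla_\xi=(Dw)\cdot\nabla_\xi$. This is the first relation in~\eqref{eq:chain}.

The second chain is dual to the first:
\[
C_j=R_{k-j+1}^\intercal:S_{k-j}^*\to S_{k-j+1}^*,\qquad Y_j=-X_{k-j}^\intercal .
\]
Transposing the first relation gives the second. Note that $Q=X_0=Y_k=0$.

To couple the chains, introduce a second copy $\eta$ of the variables $\xi$, and define $Z_j$ by
\begin{equation}\label{eq:Z}
Z:=-\sum_i s_i(z,\xi)\,g_i(\xi+\eta)=\sum_{j=0}^k\binom kj Z_j(z;\xi,\eta),
\end{equation}
where $Z_j$ has degree $j$ in $\xi$ and degree $k-j$ in $\eta$. Thus $Z_j\in\cV\otimes S_j\otimes S_{k-j}$, which we regard as a map $S_{k-j}^*\to S_j$ with entries in $\cV$. Setting $\xi=0$ gives $Z_0=0$, and setting $\eta=0$ gives $Z_k=-G$.

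Because $w\cdot\nabla_\xi s_i=s_i(z,w)=0$, we have $w\cdot\nabla_\xi Z=w\cdot\nabla_\eta Z$. Take the part of bidegree $(j-1,k-j)$ and divide by $j\binom kj=(k-j+1)\binom k{j-1}$. The result is
\[
\frac1j\,w\cdot\nabla_\xi Z_j=\frac1{k-j+1}\,w\cdot\nabla_\eta Z_{j-1},
\]
which is the third relation in~\eqref{eq:chain}.

We now apply Lemma~\ref{lem:loop} with $c=\Phi$. It gives a pair in the library, of size $1+2\sum_{j=1}^{k-1}\dim S_j=N_k$. The residual of this pair consists of the single column
\begin{equation}\label{eq:column}
R_k(\cT\Phi-G).
\end{equation}
If $\Phi\in\cI_k$, we take $G=\cT\Phi$ and obtain a Lax pair.

It remains to compute the spectrum. We have $R_1\cdots R_k\Phi=\frac1{k!}(w\cdot\nabla_\xi)^k\Phi=\Phi(w)$, and this identity also holds with $w$ treated as a vector of indeterminates. Deleting the first row and column of $\Lambda$ leaves a strictly upper triangular matrix. The Schur complement formula therefore gives
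\[
\det(\lambda-\Lambda)=\lambda^{N_k-1}(\lambda-\lambda^{1-k}\Phi).
\]
In particular $\tr\Lambda^k=k\Phi$, and replacing $\Phi$ by $\Phi/k$ proves the first assertion. Finally, the entries of $R_1$ form a basis of $\cW$.
\end{proof}

The pair just constructed depends affinely on $(\Phi,g_i)$, and its residual~\eqref{eq:column} is linear in these unknowns. We have thus found an affine subspace of the search space on which the Lax equation is linear and on which every attainable trace is attained. Computing $\cI_k$ amounts to solving $\binom{M+k-1}{k}\dim\cV$ linear equations. For fixed $k$, the number of arithmetic operations is polynomial in the size of the library.

\begin{corollary}[Confirmation and Denial]\label{cor:deny}
A function is a spectral invariant of some Lax pair in the library only if it lies in the algebra
\[
\cI=\R+\sum_{k\ge1}\{\Phi(w):\Phi\in\cI_k\}.
\]
Conversely, any finitely many elements of $\cI$ are polynomials in the eigenvalues of a single Lax matrix in the library. If $\Phi(w)$ is a function of $H$ for all $\Phi\in\cI_k$ and all $k\le N$, then no Lax pair of size at most $N$ in the library has a spectral invariant independent of $H$.
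\end{corollary}

\begin{proof}
Since $\cT$ is a derivation, $\cI_k\cI_l\subset\cI_{k+l}$, so $\cI$ is an algebra. The first claim now follows from Theorem~\ref{thm:main}. For the second, take a direct sum of the pairs constructed there. For the third, recall that the spectral invariants of an $N\times N$ matrix are polynomials in $\tr L,\dots,\tr L^N$.
\end{proof}

Condition~\eqref{eq:Ik} is strictly stronger than conservation of $\Phi(w)$. Consider a free particle in $\R^3$, with $\cV=\R$ and $w=(q_1,q_2,p_1,p_2,p_1p_3,p_2p_3)^\intercal$, so that $\Sigma=0$. The function $F=p_3(q_1p_2-q_2p_1)$ equals $w_1w_6-w_2w_5$ and is conserved. Grade polynomials in $\xi$ by the degrees of the corresponding functions in $q$, in $(p_1,p_2)$ and in $p_3$. The operator $\cT$ is homogeneous for this grading. Any polynomial representing $F$ has $\xi_1\xi_6-\xi_2\xi_5$ as its part of degree $(1,1,1)$, and $\cT$ maps this to $\xi_3\xi_6-\xi_4\xi_5\ne0$. Hence $F$ is not a spectral invariant of any pair in this library, whatever its size.

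Nothing above requires knowledge of $H$ or of a Poisson structure. The objects $\cW$, $T$ and $\Sigma$ are determined by linear relations in the space $D\cU+\cV\cU$, whose dimension is at most $r=(1+\dim\cV)\dim\cU$. Suppose that $f$ and the library are real analytic, and draw $r$ points independently from a distribution with a density. Almost surely, evaluation at these points is injective on this space. Indeed, a nonzero analytic function vanishes only on a null set, so each new point lowers the dimension of the kernel until it is zero. Thus $r$ exact samples of $(z,\dot z)$ determine every $\cI_k$.

We now turn to approximate Lax pairs, on which the perturbation studies of~\cite{silo} rely. We consider pairs with entries in $(\cW,\cV)$. This is the whole library when $D\cU\subset\cV\cU$.

Fix inner products on $\cW$ and $\cV$, and take $w$ orthonormal. Give $S_j$ the Euclidean norm of symmetric tensors, which is the Bombieri norm~\cite{bbem}. We need two properties of this norm. Multiplication $S_i\otimes S_j\to S_{i+j}$ is symmetrization, so it is an orthogonal projection. Polarization $S_{i+j}\to S_i\otimes S_j$ is an inclusion, so it is an isometry. The entries of a residual lie in $\cV\cW$, which we equip with the quotient norm
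\[
\|h\|=\min\{\|\tilde h\|:\ \tilde h\in\cV\otimes S_1,\ \tilde h(z,w(z))=h(z)\}.
\]
For a matrix, we sum the squared norms of the entries. For a matrix $\Gamma$ over $S_{k-1}$, let $\|\Gamma\|_*$ be the maximum of $\|\tr(\Gamma U)\|$ over constant matrices $U$ of Frobenius norm one.

Let $\cK\subset\cI_k$, with $\cK\ne S_k$, be a subspace of integrals that we already know. For example, $\cK$ may consist of those $\Phi\in\cI_k$ for which $\Phi(w)$ is a function of $H$. For $L=\Lambda(w)$ with $\tr\Lambda^k\notin\cK$, define the loss
\begin{equation}\label{eq:loss}
\cJ_k(L,P)=\frac{k\,\|\Lambda^{k-1}\|_*\;\|DL-[L,P]\|}{\dist(\tr\Lambda^k,\cK)} .
\end{equation}
Like the loss of~\cite{silo}, it is invariant under scaling of $L$. It vanishes only on Lax pairs with a trace outside $\cK$. Put
\begin{equation}\label{eq:sigma}
\sigma_k=\min\{\dist(\cT\Phi,\Sigma S_{k-1}):\ \Phi\perp\cK,\ \|\Phi\|=1\}.
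\end{equation}
This is the least singular value of the linear map $\cK^\perp\to(\cV\otimes S_k)/\Sigma S_{k-1}$ induced by $\cT$.

\begin{theorem}[The Global Optimum]\label{thm:loss}
For every $k\ge2$, the infimum of $\cJ_k$ over all pairs of all sizes with entries in $(\cW,\cV)$ equals $\sigma_k$. It is approached by explicit pairs of size $N_k$, and it is attained if $\sigma_k=0$.
\end{theorem}

\begin{proof}
\emph{Lower bound.} Given a pair, let $\tilde E$ be the matrix over $\cV\otimes S_1$ of least norm such that $\tilde E(z,w)=DL-[L,P]$. The entries of $E-\tilde E$ lie in $\Sigma$. By Equation~\eqref{eq:trace},
\[
\cT\tr\Lambda^k\equiv k\tr(\Lambda^{k-1}\tilde E)\pmod{\Sigma S_{k-1}}.
\]
Write $\tilde E=\sum_{i,a}U_{ia}v_i\xi_a$, where the $v_i$ are an orthonormal basis of $\cV$ and the $U_{ia}$ are constant. The tensor $\sum v_i\otimes\xi_a\otimes\tr(\Lambda^{k-1}U_{ia})$ has norm at most $\|\Lambda^{k-1}\|_*\|\tilde E\|$, and multiplying its last two factors does not increase the norm. Since $\cK\subset\cI_k$, it follows that
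\[
\sigma_k\dist(\tr\Lambda^k,\cK)\le\dist(\cT\tr\Lambda^k,\Sigma S_{k-1})\le k\|\Lambda^{k-1}\|_*\|DL-[L,P]\| .
\]

\emph{Upper bound.} Let $\Phi$ attain the minimum~\eqref{eq:sigma}, and let $G$ be the orthogonal projection of $\cT\Phi$ onto $\Sigma S_{k-1}$. Then $G_0=\cT\Phi-G$ has norm $\sigma_k$. Form the pair associated with $(\Phi,G)$ in the proof of Theorem~\ref{thm:main}, using orthonormal bases of the $S_j$. Then replace $W_k$ by $tW_k$, with $t>0$.

Each block of the residual is linear in the corresponding $W_j$, so the residual is now the column $tR_kG_0$. The column $R_kG_0$ is obtained by polarizing $G_0$ into $\cV\otimes S_1\otimes S_{k-1}$ and evaluating the middle factor at $w$. Hence $\|DL-[L,P]\|\le t\sigma_k$. Moreover $\tr\Lambda^k=kt\Phi$, whose distance from $\cK$ is $kt$.

At $t=0$, the only nonzero block of $\Lambda^{k-1}$ is the row $(R_1\cdots R_{k-1},\,0)$. Its nonzero entries are the chosen orthonormal basis of $S_{k-1}$. Hence $\|\Lambda^{k-1}\|_*=1+O(t)$, and $\cJ_k\le\sigma_k(1+O(t))$. Letting $t\to0$ gives the upper bound. If $\sigma_k=0$, then $\cJ_k=0$ for every $t>0$.
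\end{proof}

One may prefer to measure the entries of the residual by their root mean square over sample points. When the samples determine the elements of $\cV\cW$, this is an equivalent norm on that fixed space. The infimum then lies between two constant multiples of $\sigma_k$. The constants depend only on the space $\cV\cW$ and its two norms, and not on $k$ or the matrix size.

\section{Polynomial Systems and the H\'enon--Heiles Model}\label{sec:HH}

We first evaluate $\sigma_k$ for a simple choice of library. Let $f$ be polynomial of degree at most $d$, where $d\ge1$. The \emph{affine library} consists of the space $\cU$ of affine functions and the space $\cV$ of polynomials of degree at most $d-1$. Here $\cW=\cU$, and we take $w=(1,z_1,\dots,z_m)^\intercal$. The map $\Phi\mapsto\Phi(w)$ identifies $S_j$ with the polynomials of degree at most $j$. We use this identification to define all norms, with $\cV=S_{d-1}$.

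\begin{proposition}[The Affine Library]\label{prop:affine}
For the affine library and every $\Phi\in S_k$,
\[
\dist(\cT\Phi,\Sigma S_{k-1})=\|D\Phi\|_{S_{k+d-1}}.
\]
Hence $\cI_k$ consists of all polynomial first integrals of degree at most $k$, and $\sigma_k$ is the least singular value of $D$ on $\cK^\perp$.
\end{proposition}

\begin{proof}
Let $\mu:S_{d-1}\otimes S_k\to S_{k+d-1}$ be multiplication, which is the substitution $\xi=w$. It is an orthogonal projection, and $\mu(\cT\Phi)=D\Phi$. It therefore suffices to show that $\ker\mu=\Sigma S_{k-1}$.

Clearly $\mu$ annihilates $\Sigma S_{k-1}$, and for $d=1$ it is injective. For $d\ge2$, the space $\Sigma$ contains $h\,(w_a\xi_b-w_b\xi_a)$ for every monomial $h$ of degree $d-2$ in $w$. Modulo $\Sigma S_{k-1}$, we may thus exchange an index of $w$ with an index of $\xi$ in any monomial $w^\alpha\xi^\beta$. The class of such a monomial then depends only on $\alpha+\beta$, that is, on its image under $\mu$. Hence $\mu$ is injective on the quotient.
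\end{proof}

Neither the degree of $P$ nor the size $N_k$ can be improved by much. If an affine Lax matrix reproduces the equations of motion, then each component of $f$ is a linear combination of entries of $[L,P]$, so $\deg P\ge\deg f-1$. Also, an affine $N\times N$ matrix has $(m+1)N^2$ coefficients. For almost every Hamiltonian of degree $k$, the equation $\tr L^k=H$ therefore forces $(m+1)N^2\ge\binom{m+k}{k}$. Since $N_k<\frac{2k}{m+1}\binom{m+k}{k}$, this means that $N_k<2kN^2$.

We now consider the H\'enon--Heiles Hamiltonian
\[
H=\tfrac12(p_x^2+p_y^2)+V,\qquad V=\tfrac12(Ax^2+By^2)+x^2y+\varepsilon y^3 .
\]
Here $d=2$ and $M=5$, so both $L$ and $P$ are affine. We let $\cK$ be the span of the powers $H^i$ with $0\le3i\le k$. The three classical integrable families~\cite{fordy,rgc} have the following second integrals, which can be checked by differentiation:
\begin{align*}
A=B,\ \varepsilon=\tfrac13:&\quad F_1=p_xp_y+Axy+xy^2+\tfrac13x^3,\\
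\varepsilon=2:&\quad F_2=4p_x(xp_y-yp_x)+(4A-B)(p_x^2+Ax^2)+4Ax^2y+4x^2y^2+x^4,\\
B=16A,\ \varepsilon=\tfrac{16}3:&\quad F_3=p_x^4+2x^2(A+2y)p_x^2-\tfrac43x^3p_xp_y-\tfrac43x^4y(A+y)+A^2x^4-\tfrac29x^6 .
\end{align*}
The experiments of~\cite{silo} use a library adapted to the first family.

\begin{theorem}[Detection for H\'enon--Heiles]\label{thm:HH}
Use the affine library, and take all infima over pairs of all sizes.
\begin{enumerate}
\item[(a)] For all $(A,B,\varepsilon)$ and $k\ge2$, we have $\inf\cJ_k=0$ if and only if there is a polynomial first integral of degree at most $k$ that is functionally independent of $H$. In particular, $\cJ_6$ vanishes at a pair of size $N_6=503$ on each of the three families.
\item[(b)] Put $\rho=|A-B|+|1-3\varepsilon|$. For every compact set of parameters there are constants $c_1,c_2>0$ such that, on this set,
\[
c_1\rho\le\inf\cJ_3\le c_2\rho .
\]
\end{enumerate}
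\end{theorem}

\begin{proof}
(a) By Theorem~\ref{thm:loss} and Proposition~\ref{prop:affine}, the infimum vanishes exactly when some integral of degree at most $k$ is not a polynomial in $H$. We show that a polynomial $F$ with $dF\wedge dH=0$ is a polynomial in $H$.

The polynomial $p_y^2+2V-2h$ has odd degree, so its negative is not a square. The complex level sets $H=h$ are therefore irreducible. The generic one is smooth and connected, so $F$ is constant on it. On the line $x=y=0$, $p_x+ip_y=1$, $p_x-ip_y=2h$, we have $H=h$, and $F$ restricts to a polynomial $\phi(h)$. Hence $F=\phi(H)$.

Each $F_i$ is nonzero and vanishes on the plane $x=p_x=0$, where $H$ is not constant. So no $F_i$ is a polynomial in $H$.

(b) Define $F_1$ by the same formula for all parameter values. Then
\begin{equation}\label{eq:DF1}
DF_1=p_x\big((A-B)y+(1-3\varepsilon)y^2\big).
\end{equation}
The term $p_xp_y$ keeps $F_1$ at a fixed distance or more from $\cK=\operatorname{span}(1,H)$. This gives the upper bound.

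For the lower bound, let $\mathcal N$ be the space of polynomials of degree at most three in which the monomials $1$, $p_y^2$ and $p_xp_y$ do not occur. Every polynomial of degree at most three is congruent modulo $\cK$ to $F+bF_1$, with $F\in\mathcal N$ and $b\in\R$. We claim that, for all parameter values,
\begin{equation}\label{eq:inj}
F\in\mathcal N,\quad DF+p_x(s_1y+s_2y^2)=0\qquad\Longrightarrow\qquad F=0,\quad s_1=s_2=0 .
\end{equation}
Since $D$ reverses parity in the momenta, we treat the two parities separately.

The odd part of $F$ is $C+g_1p_x+g_2p_y$, where $C$ is a cubic form in the momenta with constant coefficients and $\deg g_i\le2$. It is annihilated by $D$. The terms that are quadratic in both the momenta and the positions give
\[
2xy\,C_{p_x}+(x^2+3\varepsilon y^2)\,C_{p_y}=0,
\]
so $C=0$. The remaining terms quadratic in the momenta say that $g=(g_1,g_2)$ is a Euclidean Killing field, so $g=(\gamma_1-\gamma y,\ \gamma_2+\gamma x)$. The terms free of momenta give $g\cdot\nabla V=0$. The coefficient of $x^3$ in this equation gives $\gamma=0$, and those of $xy$ and $x^2$ then give $\gamma_1=\gamma_2=0$.

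The even part of $F$ is $K+U(x,y)$, where $K$ is a quadratic form in the momenta with affine coefficients and $\deg U\le3$. The terms cubic in the momenta give $(p_x\partial_x+p_y\partial_y)K=0$. Since $F\in\mathcal N$, it follows that
\[
K=ap_x^2+(xp_y-yp_x)(\alpha p_x+\beta p_y).
\]
The terms linear in the momenta give
\[
p_xU_x+p_yU_y-V_xK_{p_x}-V_yK_{p_y}+p_x(s_1y+s_2y^2)=0 .
\]
The coefficient of $x^3$ is $-(\alpha p_x+2\beta p_y)$, so $\alpha=\beta=0$. Then $U_y=0$ and $U_x=2aV_x-s_1y-s_2y^2$. Equating mixed derivatives gives $4ax-s_1-2s_2y=0$. Hence $a=s_1=s_2=0$ and $U=0$, which proves~\eqref{eq:inj}.

The linear map $(F,s_1,s_2)\mapsto DF+p_x(s_1y+s_2y^2)$ is therefore injective, and it depends continuously on the parameters. On a compact parameter set it is uniformly bounded below. By~\eqref{eq:DF1}, and because $\rho$ and $\|F_1\|$ are bounded there, we obtain
\[
\|D(F+bF_1)\|\ge c\,(\|F\|+|b|\rho)\ge c_1\rho\,\dist(F+bF_1,\cK)
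\]
with positive constants $c$ and $c_1$. Thus $\sigma_3\ge c_1\rho$.
\end{proof}

Part (a) supplies the common library sought in~\cite{silo}. Part (b) is a rigorous counterpart of the sharp minimum in Figure~3 of that paper. It holds for the global optimum, at all matrix sizes, and along the whole first family.

\section{The Korteweg--de Vries and Nonlinear Schr\"odinger Equations}\label{sec:PDE}

For the nonlinear Schr\"odinger (NLS) equation, the hypothesis in~\cite{silo} is that $L$ is a combination of $\partial_x$, $\psi$ and $\psi^*$ with constant matrix coefficients. We now show that, once a constant term is added, a hypothesis of this form loses no polynomial Lax pair of any evolution system.

Consider a system $u^i_t=f^i[u]$, $1\le i\le m$, whose right-hand sides are differential polynomials with constant complex coefficients. Write $\partial=\partial_x$. Let $\cA$ be the algebra of scalar differential operators whose coefficients are differential polynomials, and let $\cA_e$ consist of those of order at most $e$. The time derivative is the derivation $D$ of $\cA$ with $Du^i=f^i$ and $D\partial=0$.

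Since $u_x=[\partial,u]$, the algebra $\cA$ is generated by the $m+2$ \emph{letters} $1,\partial,u^1,\dots,u^m$. For a word $\alpha$ in these letters, let $|\alpha|$ be its length and $\bar\alpha\in\cA$ its product. Note that commutation with a letter preserves $\cA_e$. The following lemma takes the place of formula~\eqref{eq:Z}.

\begin{lemma}[Coupling at Fixed Order]\label{lem:nc}
Let $e\ge1$, and let operators $G_\alpha\in\cA_e$, indexed by the words of length $k$, satisfy $\sum_\alpha\bar\alpha G_\alpha=0$. Then there are $Z_{\alpha,\beta}\in\cA_e$, for $|\alpha|+|\beta|=k$, such that $Z_{\alpha,\emptyset}=G_\alpha$, $Z_{\emptyset,\beta}=0$, and
\[
\sum_a a\,Z_{\alpha a,\beta}=\sum_a Z_{\alpha,a\beta}\,a\qquad\text{whenever }|\alpha|+|\beta|=k-1 .
\]
Here $a$ runs over the letters.
\end{lemma}

\begin{proof}
Let $\cF$ be the direct sum of copies of $\cA_e$ indexed by the pairs $(\alpha,\beta)$ with $|\alpha|+|\beta|=k$. Write $\alpha\langle p\rangle\beta$ for the element $p$ of the copy $(\alpha,\beta)$, and define $\pi:\cF\to\cA$ by $\pi(\alpha\langle p\rangle\beta)=\bar\alpha p\bar\beta$. For $|\alpha|+|\beta|=k-1$, a \emph{move at} $(\alpha,\beta)$ is an element
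\[
\sum_a\alpha a\langle p_a\rangle\beta-\sum_a\alpha\langle q_a\rangle a\beta
\qquad\text{with}\qquad\sum_a ap_a=\sum_a q_aa .
\]
The moves at $(\alpha,\beta)$ form a subspace of $\ker\pi$. We claim that, taken together, the moves span $\ker\pi$.

Write $\equiv$ for congruence modulo their span. For every letter $a$, we have
\begin{align}
\alpha a\langle p\rangle\beta&\equiv\alpha\langle p\rangle a\beta+\alpha\langle[a,p]\rangle1\beta,\label{eq:m1}\\
\alpha\langle p\rangle a\beta&\equiv\alpha\langle pa\rangle1\beta\qquad\text{if }pa\in\cA_e.\label{eq:m2}
\end{align}
Let $\cF_\nu$ be spanned by the moves and by the symbols with at most $\nu$ letters different from $1$. Consider a symbol with exactly $\nu\ge1$ such letters, and work modulo $\cF_{\nu-1}$.

By~\eqref{eq:m1}, the bracket can be shifted to any position. By~\eqref{eq:m2}, the symbol is then zero if one of its letters is a field, or if $p\in\cA_{e-1}$. There remain the words in $1$ and $\partial$ with $p=h\partial$, where $h=g\partial^{e-1}$ and $g$ is a function. For these, applying~\eqref{eq:m2}, \eqref{eq:m1} and~\eqref{eq:m2} in turn gives
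\[
\alpha\langle h\partial\rangle1\partial\beta
\equiv\alpha\langle h\rangle\partial\partial\beta
\equiv\alpha\partial\langle h\partial\rangle1\beta-\alpha\langle[\partial,h]\rangle1\partial\beta .
\]
The last term lies in $\cF_{\nu-1}$, because $[\partial,h]\in\cA_{e-1}$. Adjacent letters $1$ and $\partial$ can therefore be exchanged modulo $\cF_{\nu-1}$.

By descending induction on $\nu$, every element of $\cF$ is congruent to one of the form
\[
\langle p\rangle1^k+\sum_{\nu=1}^k\langle g_\nu\partial^e\rangle\,\partial^\nu1^{k-\nu},
\]
where $p\in\cA_e$ and the $g_\nu$ are functions. Its image under $\pi$ is $p+\sum g_\nu\partial^{e+\nu}$, which vanishes only if $p$ and all the $g_\nu$ vanish. This proves the claim.

By the claim, $\sum_\alpha\alpha\langle G_\alpha\rangle$ is a sum of moves, one at each $(\alpha,\beta)$. Denote their data by $p_a^{\alpha,\beta}$ and $q_a^{\alpha,\beta}$. Comparing components in $\cF$ gives
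\[
p_a^{\alpha,\emptyset}=G_{\alpha a},\qquad p_a^{\alpha,b\beta}=q_b^{\alpha a,\beta},\qquad q_b^{\emptyset,\beta}=0 .
\]
Set $Z_{\alpha a,\beta}=p_a^{\alpha,\beta}$ and $Z_{\emptyset,\beta}=0$. Then $Z_{\alpha,a\beta}=q_a^{\alpha,\beta}$, and the required identities are those that define the moves.
\end{proof}

\begin{theorem}[Universality of First-Order Affine Lax Operators]\label{thm:PDE}
Let $\cL$ and $\cP$ be $n\times n$ matrices over $\cA$ with $D\cL=[\cL,\cP]$. Suppose that the entries of $\cL$ are linear combinations of products of at most $k$ letters, where $k\ge2$. Then there is a Lax pair $(L,P)$ over $\cA$, of size $n\big(1+2\sum_{j=1}^{k-1}(m+2)^j\big)$, with the following properties.
\begin{enumerate}
\item[(a)] $L=K_0+K_1\partial_x+\sum_iK_{i+1}u^i$ with constant matrices $K_j$, and $P$ has order at most $\max(1,\operatorname{ord}\cP)$.
\item[(b)] The operator equation $\partial_tL=[L,P]$ is equivalent to $u_t=f[u]$.
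\item[(c)] For smooth $u$ and $\lambda\neq0$, projection onto the first $n$ components is a bijection from the smooth solutions of $L\Psi=\lambda\Psi$ to those of $\cL\Psi_0=\lambda^k\Psi_0$. Its inverse is a differential operator.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $e=\max(1,\operatorname{ord}\cP)$. Padding words with the letter $1$, write $\cL=\sum_{|\alpha|=k}\bar\alpha c_\alpha$ with constant matrices $c_\alpha$. Let $c$ be the block column formed by the $c_\alpha$.

The $j$th space of the first chain has $n$ components for each word of length $j$. The $j$th space of the second has $n$ components for each word of length $k-j$. Define
\[
(R_j\Psi)_\alpha=\sum_aa\Psi_{\alpha a},\qquad(C_j\Psi)_{a\beta}=a\Psi_\beta .
\]
Thus $R_j$ is the block row, and $C_j$ the block column, with blocks $aI$. Moreover $R_1\cdots R_kc=\cL$.

Starting from $X_0=Y_k=\cP$, define matrices with blocks indexed by letters:
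\[
(X_j)_{ab}=\delta_{ab}X_{j-1}+\delta_{a1}\big([X_{j-1},b]+(Db)I\big),\qquad
(Y_{j-1})_{ab}=\delta_{ab}Y_j+\delta_{b1}\big([a,Y_j]-(Da)I\big).
\]
All their entries lie in $\cA_e$. We find $(R_jX_j)_b=X_{j-1}b+(Db)I$ and $(Y_{j-1}C_j)_a=aY_j-(Da)I$. These are the first two relations in~\eqref{eq:chain}.

The first relation telescopes to $D\cL=R_1\cdots R_kX_kc-\cP\cL$. Hence $G=c\cP-X_kc$ satisfies
\[
R_1\cdots R_kG=[\cL,\cP]-D\cL=0 .
\]
Apply Lemma~\ref{lem:nc} to each of the $n^2$ entries of this identity. We obtain matrices $Z_j=(Z_{\alpha,\beta})_{|\alpha|=j}$ over $\cA_e$ that satisfy the third relation in~\eqref{eq:chain}, with $Z_0=0$ and $Z_k=G$. The residual~\eqref{eq:res} then vanishes, so Lemma~\ref{lem:loop} gives a Lax pair with property (a).

Next, $\partial_tL-[L,P]=\partial_tL-DL=\sum_iK_{i+1}(u^i_t-f^i)$. The matrices $K_{i+1}$ are linearly independent, since each field occupies its own block of $R_1$. This proves (b).

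Finally, the equation $L\Psi=\lambda\Psi$ reads $\Psi_{j-1}=\lambda^{-1}W_j\Psi_j$ for $1\le j\le k$, with $\Psi_k=\Psi_0$. These relations determine $\Psi_{k-1},\dots,\Psi_1$ from $\Psi_0$. The one remaining condition is $\lambda^k\Psi_0=W_1\cdots W_k\Psi_0=\cL\Psi_0$, which proves (c).
\end{proof}

For periodic $u$, the bijection in (c) preserves Floquet multipliers. Thus $L$ carries the Floquet spectral data of $\cL$ away from zero. For the Korteweg--de Vries (KdV) equation, the Schr\"odinger operator $\cL=-\partial_x^2+u$ yields a $7\times7$ first-order pair of this kind.

The theorem also applies to every polynomial conservation law $D\varrho=\partial_xJ$, through the classical pair $\cL=\partial_x+\varrho$, $\cP=J$; see~\cite{cn,learning}. The Floquet multiplier over a period $\ell$ is $\exp(\lambda^k\ell-\int_0^\ell\varrho\,dx)$. The first-order KdV pair of~\cite{silo} corresponds, after scaling, to $\varrho=u$. For the NLS equation, $\varrho=\psi\psi^*$ gives a $9\times9$ pair in which both operators have order one. In contrast with the weak NLS pairs of~\cite{silo}, it satisfies the Lax equation as an operator identity.

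This construction needs only a single conservation law. It therefore also applies to the nonintegrable polynomial perturbations considered in~\cite{silo}, with $\varrho$ the energy density. As in finite dimensions, the Lax residual alone cannot detect integrability in a wide library.

\section{Conclusion and Outlook}\label{sec:conc}

For ordinary differential equations, we have determined which spectral invariants an arbitrary library can produce, and how small the normalized Lax residual can be. Both answers come from the same linear map, and both hold for all matrix sizes at once. Since no Poisson structure is used, the results apply without change to finite Toda and Ablowitz--Ladik lattices, which were proposed as targets in~\cite{silo}.

Several limitations remain. Our pairs are large, they are not symmetric, and zero is an eigenvalue of high multiplicity. They reproduce the prescribed integrals, and the equations of motion whenever $\cW$ contains the coordinates. We do not claim that their eigenvectors linearize the flow, nor that they are the sparsest possible. Involution must still be checked when there are more than two degrees of freedom. Each value of $k$ gives a finite linear problem, but we have no bound on the values of $k$ that must be examined. The optimal size is known only up to the quadratic gap described in Section~\ref{sec:HH}.

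For partial differential equations, Theorem~\ref{thm:PDE} identifies a library that is wide enough, but it does not make the search in that library linear. The natural next step is an analogue of Theorem~\ref{thm:loss} whose denominator measures an infinite hierarchy of conservation laws.

\end{document}
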